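\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{lemma}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[te]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Topology of polynomial foliations perturbed by one entire function: leaves and cycles.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Anosov's conjecture predicts that the leaves of a generic polynomial vector field of fixed degree are discs, apart from countably many cylinders. We prove that this holds once a generic entire function of one variable, of arbitrarily slow growth, is added to one component of a general planar polynomial field. The perturbed field has only hyperbolic cycles and no saddle connections. In every dimension we obtain the same description for generic systems whose degree is fixed in all variables but one.
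\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be polynomials of degree at most $d$, and let
\begin{equation}\label{system}
x'=P(x,y),\qquad y'=Q(x,y),\qquad (x,y)\in\C^2 .
\end{equation}
Away from the singular points, the complex phase curves of (\ref{system}) are the leaves of a holomorphic foliation. Anosov asked which surfaces occur as leaves when $d$ is fixed and the coefficients are generic. The conjectured answer is that they are discs, with the exception of countably many cylinders.

This answer is known in two situations. When $P,Q$ range over all entire functions of two variables, it is due to Firsova \cite{F1} and Golenishcheva-Kutuzova \cite{GK}. Firsova \cite{F2} extended her theorem, along with a complex Kupka-Smale property, to Stein manifolds. In fixed degree, it holds near the Jouanolou foliations of $\PP^2$, by Alvarez and Deroin \cite{AD} in degree two and by Gehlawat \cite{Ge} in all degrees. These foliations are structurally stable and have no dense leaves. A generic system (\ref{system}) with $d\ge2$ is of the opposite kind. Its leaves are dense \cite{IY}, it can be approximated by systems that have leaves with handles, and even the absence of identical cycles is unknown \cite{GKu}. For local results near nilpotent singular points see \cite{MRR,RR}.

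The proofs in \cite{F1,F2} rely on the freedom to prescribe a perturbation arbitrarily near a holomorphically convex curve. This freedom is lost as soon as the degree in $y$ is bounded, because a cycle may pass over one value of $x$ many more times than there are coefficients. We show that it is not needed. In the plane, one function of one variable is enough.

Call a space $\HH$ of entire functions of one variable \emph{admissible} if it is a separable Fr\'echet space, contains all polynomials, and convergence in $\HH$ implies locally uniform convergence. One example is $\mathcal O(\C)$. Another is the Banach space of series $\sum c_kx^k$ with $c_k=o(\varepsilon_k)$, where $\varepsilon_k>0$ is any sequence with $\varepsilon_k^{1/k}\to0$. Thus the functions may be required to grow more slowly than any given function that outgrows all polynomials. We fix an admissible $\HH$. The word \emph{generic} refers to a residual set.

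\begin{df} A foliation has \emph{property} (A) if
\begin{enumerate}
\item each leaf is homeomorphic to a disc or a cylinder, and the cylinders are at most countable in number;
\item every complex cycle is hyperbolic;
\item no leaf contains two distinct separatrices.
\end{enumerate}
\end{df}

The terms used here are recalled in Section \ref{app:fol}.

\begin{te}\label{main1}
Let $P,Q$ be polynomials of degree at most $d$, $d\ge2$, and put $\delta=P_x+Q_y$. Assume that $y^d$ occurs in $P$, that $y^{d-1}$ occurs in $\delta$, and that $P$ has no common factor with $P_y\delta$. Then for a generic $f\in\HH$ the foliation of $\C^2$ defined by
\[
x'=P(x,y),\qquad y'=Q(x,y)+f(x)
\]
has property {\rm(A)}. Its singular points are complex hyperbolic, and infinitely many of its leaves are cylinders.
\end{te}

The assumptions hold on a nonempty Zariski open set of systems (\ref{system}). Some assumption is necessary, since adding $f(x)$ to a Hamiltonian system leaves it Hamiltonian. In higher dimension we prove the following.

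\begin{te}\label{main2}
Fix $m\ge1$ and $d\ge2$. Consider the systems
\[
x'=P(x,y),\qquad y'=Q(x,y),\qquad x\in\C,\ y\in\C^m,
\]
that are polynomial in $y$, with $\deg_yP\le d$, $\deg_yQ\le d+1$ and coefficients in $\HH$. A generic such system has property {\rm(A)}, and its singular points are complex hyperbolic. The same is true on $\C\times\PP^m$ for a generic section of $T(\C\times\PP^m)\otimes\mathcal O_{\PP^m}(d)$ with coefficients in $\HH$.
\end{te}

The method also applies to two classical equations.

\begin{te}\label{main3}
For a generic $f\in\HH$, property {\rm(A)} holds for the Li\'enard equation $x''+f(x)x'+x=0$ on its phase plane $\C^2$, and for the Abel equation $dy/dx=y^3+f(x)$ on $\C\times\PP^1$.
\end{te}

In dimension two, invariant manifolds can meet non-transversally only if one leaf carries two independent cycles or two separatrices. So there our theorems include the complex Kupka-Smale property of \cite{Ch,F2}. In higher dimension we do not treat the transversality of invariant manifolds of dimension greater than one.

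We do not prove Anosov's conjecture itself. Each degeneracy will be removed by a polynomial in $x$, but its degree depends on the degeneracy, so the generic $f$ is transcendental. The theorems show that all the other degree bounds can be kept.

\subsection{Outline of the article.}

The three theorems follow from one statement, Theorem \ref{general}. Its proof comes down to showing that a homologically nontrivial cycle cannot be insensitive, to first order, to all perturbations $x^kW$, where $W$ runs through a fixed finite set of vector fields.

Section \ref{local} is local. We prove that for a generic equation there is no linear relation between the first variations along finitely many solutions. This is a holomorphic, several-point version of the theorems of Sussmann \cite{Su} and Sontag \cite{So} on universal inputs, and the dimension argument is modelled on theirs.

Section \ref{global} is global. If a cycle is insensitive to all the perturbations, then a Cauchy integral over its projection to the $x$-line vanishes near infinity. We continue this integral inwards, using Painlev\'e's theorem on movable singularities \cite{Pa}. At each point it is a finite sum over sheets of the leaf, and by Section \ref{local} it determines these sheets. They fit together into a compact surface bounded by the cycle. Continuation of Cauchy integrals across a projected curve goes back to Wermer's work on hulls \cite{We}, and is used for algebraic functions by Pakovich, Roytvarf and Yomdin \cite{PRY}. Here the function $x$ on the leaf is infinitely sheeted and not proper.

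In Section \ref{simultaneous} we remove all degeneracies at once by the countability scheme of \cite{LP,F2}, and check the hypotheses in the three cases. The Appendix contains definitions and two algebraic lemmas.

\section{Local independence of solutions.}\label{local}

\subsection{Foliations of fixed degree along the fibres.}

Let $X=\C\times\PP^m$, let $x:X\to\C$ be the projection, and put $X_a=x^{-1}(a)$. A vector, a field or a leaf is \emph{vertical} if it is tangent to the fibres. Fix $d\ge1$ and consider fields
\[
v=P\p_x+Q,\qquad P(x,\cdot)\in H^0(\PP^m,\mathcal O(d)),\quad Q(x,\cdot)\in H^0(\PP^m,T\PP^m\otimes\mathcal O(d)),
\]
holomorphic in $x\in\C$. Such a field defines a foliation of $X$, singular where $v=0$. Outside $Z=\{P=0\}$ the leaves are graphs of solutions of
\begin{equation}\label{ode}
dy/dx=\xi(x,y),\qquad \xi=Q/P .
\end{equation}
Fix sections $W_1,\dots,W_s$ of $T\PP^m\otimes\mathcal O(d)$. For $f=(f_1,\dots,f_s)\in\C[x]^s$ put
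\[
v_f=v+\sum_jf_j(x)W_j,\qquad U_j=W_j/P,\qquad D=\p_x+\ad\xi .
\]
The operator $D$ acts on vertical fields holomorphic outside $Z$.

Let $M$ be either $\PP^m$ or $\C^m$. In the second case we require that $Q$ and the $W_j$ be tangent to the hyperplane at infinity, so that $\C\times M$ is invariant. Put $M_a=\{y\in M: P(a,y)\ne0\}$.

An \emph{admissible family} $\E$ is a translate of a separable Fr\'echet space of such fields $v$, in which convergence implies locally uniform convergence, and which contains $v_f$ whenever $v\in\E$ and $f\in\C[x]^s$.

\begin{df}
A \emph{probe} on an open set $O\subset\PP^m$ is a nonzero linear functional on the jets of vector fields of some finite order at finitely many points of $O$. A space of holomorphic vector fields on $O$ is \emph{jet-transitive} if no probe on $O$ annihilates it. Equivalently, its elements realize arbitrary finite jets at any finite subset of $O$.
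\end{df}

We impose two conditions on $v$.
\begin{itemize}
\item[(S)] All singular points of $v$ in $X$ are complex hyperbolic, and no leaf is vertical.
\item[(B)] For each $a\in\C$, the Lie algebra $\g_a$ generated by the fields $(D^kU_j)(a,\cdot)$, $k\ge0$, $1\le j\le s$, is jet-transitive on $M_a$.
\end{itemize}

\begin{te}\label{general}
Suppose that a generic element of an admissible family $\E$ satisfies {\rm(S)} and {\rm(B)}. Then for a generic $v\in\E$ the foliation of $\C\times M$ has property {\rm(A)}.
\end{te}

Until Section \ref{proofs} we work under the hypothesis of this theorem.

\subsection{Silent probes.}

Let $\mu$ be a probe on $M_a$, and let $\varphi_x$ be the flow of (\ref{ode}) from $X_a$ to a nearby fibre $X_x$. The flow carries $\mu$ to the probe $\mu(x)$ given by $\la\mu(x),B\ra=\la\mu,\varphi_x^*B(x,\cdot)\ra$. For a vertical field $B$ we have
\begin{equation}\label{derivative}
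\frac{d}{dx}\la\mu(x),B\ra=\la\mu(x),DB\ra .
\end{equation}

\begin{df}
The probe $\mu$ is \emph{silent} if $\la\mu(x),U_j\ra\equiv0$ for all $j$. By (\ref{derivative}), this means that $\la\mu,D^kU_j\ra=0$ for all $k,j$.
\end{df}

\begin{lemma}\label{silent}
A generic $v\in\E$ has no silent probes.
\end{lemma}

\begin{proof}
If $\mu$ is silent, so is $\mu(x)$. We may therefore fix $a\in\mathbb Q+i\mathbb Q$. We also fix the order of the jets and the number of points. Take a compact set $K$ of such probes on $M$, a Hermitian norm on $\mathcal O(d)$, and $\eta>0$. The set of fields that have a silent probe in $K$ over $a$, with $|P|\ge\eta$ at its points, is closed. Countably many of these sets cover all the exceptional fields. So it suffices to prove the following: if $v$ satisfies (B), then there are arbitrarily small polynomials $f$, of bounded degree, such that $v_f$ has no silent probe of the given kind on $M_a$.

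\smallskip
\emph{Step 1: a dimension count.} The probes of the given kind on $M_a$, with ordered points, form an irreducible algebraic variety $\mathcal C$. Let $\Pi_N$ be the space of $f\in\C[x]^s$ of degree less than $N$, with the Taylor coefficients at $a$ as coordinates. The operator $D$ for $v_f$ is
\[
D_f=D+\sum_jf_j\ad U_j .
\]
The number $\la\mu,D_f^kU_j\ra$ is a regular function of $\mu$ and of the Taylor coefficients of $f$ of order less than $k$. Let $\mathcal Z_N\subset\mathcal C\times\Pi_N$ be the common zero set of these functions for $k\le N$ and all $j$. If $\operatorname{codim}\mathcal Z_N>\dim\mathcal C$ for some $N$, then the projection of $\mathcal Z_N$ to $\Pi_N$ is nowhere dense, and we are done.

Suppose, to the contrary, that each $\mathcal Z_N$ has an irreducible component of codimension at most $\dim\mathcal C$. We have $\mathcal Z_{N+1}\subset\mathcal Z_N\times\C^s$. Hence each such component of $\mathcal Z_{N+1}$ lies in $Y\times\C^s$ for such a component $Y$ of $\mathcal Z_N$. K\"onig's lemma gives a sequence of components with $Y_{N+1}\subset Y_N\times\C^s$. Their codimensions are nondecreasing and bounded, so $Y_{N+1}=Y_N\times\C^s$ for all $N\ge N_0$. Choose $(\mu,f^0)\in Y_{N_0}$. Then $\mu$ is silent for $v_f$ for every $f$ in
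\[
\mathcal F=f^0+(x-a)^{N_0}\C[x]^s .
\]

\emph{Step 2: brackets.} Let $\mu_f(x)$ be the transport of $\mu$ by $v_f$. Let $\mathcal S$ be the space of vertical fields $B$, holomorphic on $(\C\times M)\setminus Z$, such that $\la\mu_f(x),B\ra\equiv0$ near $a$ for all $f\in\mathcal F$. It contains the $U_j$. If $B\in\mathcal S$, then by (\ref{derivative})
\begin{equation}\label{star}
\la\mu_f(x),D_fB\ra\equiv0,\qquad f\in\mathcal F .
\end{equation}
Fix $f\in\mathcal F$, an index $j$, and a point $x_1\neq a$ so close to $a$ that $\mu_f$ is defined along the segment $[a,x_1]$. For $\ell\ge N_0$, let $f^\ell\in\mathcal F$ be obtained by adding
\[
h_\ell(x)=\Big(\frac{x-a}{x_1-a}\Big)^\ell
\]
to $f_j$. The integral of $|h_\ell|$ over $[a,x_1]$ tends to zero. By Gronwall's inequality, the flow of $v_{f^\ell}$ along the segment is defined near the points of $\mu$ for large $\ell$, and converges there uniformly to the flow of $v_f$. The flows are holomorphic in $y$, so $\mu_{f^\ell}(x_1)\to\mu_f(x_1)$.

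The identity (\ref{star}) for $f^\ell$ continues analytically along the segment. Since $h_\ell(x_1)=1$, at $x_1$ it reads $\la\mu_{f^\ell}(x_1),D_fB+[U_j,B]\ra=0$. Let $\ell\to\infty$ and subtract (\ref{star}). We get $\la\mu_f(x_1),[U_j,B]\ra=0$. Thus $[U_j,B]\in\mathcal S$, and (\ref{star}) then gives $DB\in\mathcal S$.

So $\mathcal S$ is preserved by $D$ and by each $\ad U_j$. As $[D,\ad B]=\ad(DB)$, it is preserved by each $\ad(D^kU_j)$. It therefore contains the Lie algebra generated by the $D^kU_j$. At $x=a$ this says that $\mu$ annihilates $\g_a$, contrary to (B).
\end{proof}

Let $\mathcal G\subset\E$ be the set of fields that satisfy (S) and have no silent probes. It is residual.

\section{Construction of global perturbations.}\label{global}

In this section $v\in\mathcal G$ is fixed. Let $\Sigma\subset\C$ be the projection of its singular set. It is closed and discrete, because $x$ is proper. Subsets of a leaf carry the leaf topology.

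\subsection{Painlev\'e's lemma.}

\begin{lemma}\label{painleve}
Let $a\in\C$, and let $\Omega\subset X$ be an open set containing the singular points in $X_a$. If $a\notin\Sigma$, one may take $\Omega=\emptyset$. Every sufficiently small disc $\DD$ centred at $a$ has the following property. For any leaf $L$ and any component $C$ of $L\cap x^{-1}(\DD)$, either $C\subset\Omega$, or $x:C\to\DD$ is a finite branched covering.
\end{lemma}

\begin{proof}
Let $q\in X_a\setminus\Omega$. The function $x$ is not constant on the leaf through $q$. So $q$ has a flow-box, with closed discs as plaques, such that $|x-a|>\eta_q>0$ on the boundaries of all plaques. The interiors of finitely many of these boxes cover the compact set $X_a\setminus\Omega$. If $\DD$ is small, they cover $x^{-1}(\DD)\setminus\Omega$, and the radius of $\DD$ is less than the corresponding numbers $\eta_q$. A component not contained in $\Omega$ meets a plaque and cannot reach its boundary. Hence $x$ is proper on it.
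\end{proof}

\subsection{Cycles with vanishing periods.}

Fix a leaf $L\subset\C\times M$ and an integer $r\ge0$. The set $L\cap Z$ of critical points of $x|_L$ is discrete in $L$. Put $L^\circ=L\setminus Z$. For $q\in L^\circ$, let $\V_q$ be the space of $r$-jets at $q$ of vector fields on the fibre through $q$. Holonomy between fibres makes $\V$ a local system on $L^\circ$. It extends to $L$, since a small loop around a point of $L$ has trivial holonomy. Let $\V^*$ be the dual local system.

A $1$-chain $c$ in $L^\circ$ with coefficients in $\V^*$ is a finite sum of paths, each equipped with a flat section $\mu$ of $\V^*$. Its \emph{periods} are the numbers
\[
\int_c x^k\la\mu,U_j\ra\,dx,\qquad k\ge0,\quad 1\le j\le s .
\]

\begin{pr}\label{periods}
Assume that $r=0$ or that $L$ contains no separatrix. If all periods of a cycle $c$ vanish, then $c=0$ in $H_1(L,\V^*)$.
\end{pr}

\begin{proof}
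A small homotopy in $L^\circ$ does not change the periods. We may thus assume that $c$ consists of lifts of edges of a finite rectilinear graph $\Gamma\subset\C\setminus\Sigma$. Put $U=(U_1,\dots,U_s)$ and
\[
\Phi(a)=\frac1{2\pi i}\int_c\frac{\la\mu,U\ra\,dx}{x-a},\qquad a\notin\Gamma .
\]
The periods are, up to a constant, the coefficients of $\Phi$ at infinity. So $\Phi=0$ on the unbounded face of $\Gamma$. By the Sokhotski-Plemelj formula, $\Phi$ continues analytically across each open edge from either side. The left value minus the right value is the sum of the functions $\la\mu,U\ra$ over the lifts of this edge in $c$.

\smallskip
\emph{Step 1: $\Phi$ is a sum over sheets.} Let $R=\Sigma\cup x(L\cap Z)$. This set is countable. By Lemma \ref{painleve}, any path in $\C\setminus R$ lifts to $L^\circ$, uniquely, from any initial point.

For $a\notin R$, a \emph{sum over $a$} is a finitely supported function $\sigma$ that assigns an element of $\V_q^*$ to each $q\in L\cap X_a$. It is either zero or a probe on $M_a$. Its \emph{trace} is the germ at $a$ of $x\mapsto\la\sigma(x),U\ra$. Since there are no silent probes, a sum is determined by its trace. A sum can be transported along any path in $\C\setminus R$, and its trace is then continued analytically.

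Let $a\notin\Gamma\cup R$. Join the unbounded face to $a$ by a polygonal path that avoids $R$ and the vertices, and crosses the edges transversally. Start with the zero sum and transport it along the path. At each crossing add, with the appropriate sign, the part of $c$ over the crossing point. We arrive at a sum $\sigma_a$ whose trace is the germ of $\Phi$ at $a$.

Consequently $\sigma_a$ does not depend on the path. In particular, the sums $\sigma_a$ are carried to each other by transport along paths in $\C\setminus(\Gamma\cup R)$, they jump by $c$ across the edges, and they vanish on the unbounded face.

\smallskip
\emph{Step 2: a chain bounded by $c$.} For $q\in L\setminus x^{-1}(\Gamma\cup R)$ put $b(q)=\sigma_{x(q)}(q)$. The set $L\cap x^{-1}(R)$ is countable, and a disc with a countable set removed is path connected. Hence $b$ extends to a flat section of $\V^*$ on $L\setminus x^{-1}(\Gamma)$. Its jump across $x^{-1}(\Gamma)$ is $c$. So $b$ is a locally finite $2$-chain in $L$ with $\p b=c$, lying over a bounded subset of $\C$. It remains to prove that its support is compact.

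Let $a_0\notin\Sigma$. Take a disc $\DD$ around $a_0$ as in Lemma \ref{painleve}, with $\Omega=\emptyset$, so small that $\DD\setminus\Gamma$ has finitely many components. Choose a point $a\notin R$ in each of them. The corresponding sums $\sigma_a$ are supported on finitely many components of $L\cap x^{-1}(\DD)$. By transport, $b$ vanishes on all the others. Thus the support of $b$ is proper over $\C\setminus\Sigma$.

\smallskip
\emph{Step 3: singular fibres.} Let $a_0\in\Sigma$. Take for $\Omega$ a union of small disjoint coordinate balls around the singular points in $X_{a_0}$. Take $\DD$ as in Lemma \ref{painleve}, disjoint from $\Gamma$ and from $\Sigma\setminus\{a_0\}$. Over $\DD$ the section $b$ is flat, so its support is a union of components $C$ of $L\cap x^{-1}(\DD)$. By Step 2 there are finitely many of them, and each is a finite branched covering over $\DD\setminus\{a_0\}$.

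Suppose that one such $C$ is not proper over $\DD$. Then it lies in one of the balls, so the coordinates $y$ are bounded on it. Apply Riemann's removable singularity theorem to the symmetric functions of its sheets. It shows that the closure of $C$ in $x^{-1}(\DD)$ is an analytic curve, finite over $\DD$. This curve is invariant. It must contain a singular point of $v$, for otherwise it would coincide with $C$.

Hence $C$ contains a separatrix, and so $r=0$. The section $b$ is then a nonzero covector invariant under the linear holonomy of a small loop on this separatrix. This is impossible, because that holonomy is hyperbolic (Lemma \ref{loop}).

So the support of $b$ is proper over all of $\C$. It lies over a bounded set, and is therefore compact.
\end{proof}

\subsection{Deformations of the holonomy of a leaf.}

Let $q\in L^\circ$, and let $T$ be a small ball around $q$ in its fibre. For a loop $\gamma\subset L^\circ$ based at $q$ and for $v'$ close to $v$, let $\Delta_\gamma(v',\cdot)$ be the holonomy map along $\gamma$, defined on $T$. Write $\Delta_\gamma$ for $\Delta_\gamma(v,\cdot)$. Variation of constants in (\ref{ode}) gives
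\begin{equation}\label{variation}
\frac{\p}{\p\varepsilon}\Big|_{\varepsilon=0}\Delta_\gamma(v_{\varepsilon f},\cdot)=d\Delta_\gamma\cdot J_\gamma(f),\qquad
J_\gamma(f)=\int_\gamma\sum_jf_j(x)\,\varphi^*U_j\,dx .
\end{equation}
Here $\varphi$ is the holonomy from $T$ to the fibre through the current point of $\gamma$. Thus $J_\gamma(f)$ is a vector field on $T$.

The leaf $L$ is not compact, since $x$ is not constant on it. So it is homotopy equivalent to a wedge of circles, and its fundamental group is free.

\begin{pr}\label{versal}
Assume that $r=0$ or that $L$ contains no separatrix. Let the loops $\gamma_1,\dots,\gamma_k\subset L^\circ$ form part of a free basis of $\pi_1(L,q)$. Then the linear map
\[
\C[x]^s\times\V_q\to\V_q^k,\qquad (f,w)\mapsto\big(J_{\gamma_i}(f)+w-\Delta_{\gamma_i}^*w\big)_{i=1}^k
\]
is surjective.
\end{pr}

\begin{proof}
Let $(\mu_1,\dots,\mu_k)\in(\V_q^*)^k$ annihilate the image. Equip $\gamma_i$ with the flat section that starts at $\mu_i$, and let $c$ be the sum of these chains. Taking $f=0$ shows that $c$ is a cycle. Taking $w=0$ shows that its periods vanish. By Proposition \ref{periods}, $c=0$ in $H_1(L,\V^*)$. Compute this group on the wedge of circles given by the basis. There are no $2$-cells, so all $\mu_i$ are zero.
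\end{proof}

In other words, every infinitesimal deformation of the jets of the maps $\Delta_{\gamma_i}$ is realized, up to a common conjugation, by a polynomial $f$.

\section{Elimination of all degeneracies.}\label{simultaneous}

\subsection{Removal of one degenerate object.}

\begin{df}
A \emph{degenerate object} of $v$ is one of the following, taken on a leaf $L\subset\C\times M$ and disjoint from $Z$.
\begin{enumerate}
\item A pair of loops with a common base point that form part of a free basis of $\pi_1(L)$.
\item A loop with non-hyperbolic holonomy that belongs to a free basis of $\pi_1(L)$, where $L$ contains no separatrix.
\end{enumerate}
\end{df}

We give loops the topology of uniform convergence.

\begin{lemma}\label{removal}
Let $\gamma$ be a degenerate object of $v\in\mathcal G$. There is a closed nowhere dense set $\mathcal B\subset\E$ with the following property. If $\gamma'$ is a degenerate object of $v'$ of the same type, and $(v',\gamma')$ is close enough to $(v,\gamma)$, then $v'\in\mathcal B$.
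\end{lemma}

\begin{proof}
Let $q$ be the base point, and let $z\in\C^m$ be coordinates on $T$ centred at $q$.

\smallskip
\emph{Type 1.} Let $\gamma=(\gamma_1,\gamma_2)$. Put
\[
\Psi(v',z)=\big(\Delta_{\gamma_1}(v',z)-z,\ \Delta_{\gamma_2}(v',z)-z\big),\qquad \mathcal Y=\{0\}\subset\C^{2m},
\]
and $A_i=d\Delta_{\gamma_i}(0)$. By (\ref{variation}), the differential of $(f,z)\mapsto\Psi(v_f,z)$ at the origin is
\[
(f,w)\mapsto\Big(A_i\big(J_{\gamma_i}(f)(0)+w-A_i^{-1}w\big)\Big)_{i=1,2}.
\]
It is surjective by Proposition \ref{versal} with $r=0$. The real codimension of $\mathcal Y$ is $4m$.

\smallskip
\emph{Type 2.} Write $\Delta=\Delta_\gamma$ and $A=d\Delta(0)$. Put
\[
\Psi(v',z)=\big(\Delta(v',z)-z,\ \p_z\Delta(v',z)\big).
\]
Let $\mathcal Y$ be the set of pairs $(0,A')$ in which the matrix $A'$ has an eigenvalue of modulus one. It is closed and semialgebraic, has real codimension $2m+1$, and is invariant under conjugation of $A'$. Consider the map
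\[
(f,z,g)\mapsto\big(\Delta(v_f,z)-z,\ g\,\p_z\Delta(v_f,z)\,g^{-1}\big),\qquad g\in GL_m(\C).
\]
Write a $1$-jet of a vector field as $w(z)=w_0+Cz$. The $1$-jet of $d\Delta\cdot(w-\Delta^*w)=d\Delta\cdot w-w\circ\Delta$ at $0$ is
\[
\big(Aw_0-w_0,\ \p_z^2\Delta(0)\,w_0+AC-CA\big).
\]
Hence the differential of our map at $(0,0,I)$ sends $(f,w_0,-C)$ to the $1$-jet of $d\Delta\cdot(J_\gamma(f)+w-\Delta^*w)$. It is surjective by Proposition \ref{versal} with $r=1$.

\smallskip
In both cases the differential stays surjective when $f$ is restricted to a suitable finite-dimensional space $\Pi\subset\C[x]^s$. Surjectivity persists at nearby points, and when $v$ is replaced by a nearby field. So there are a closed neighbourhood $\mathcal N$ of $v$, a closed ball $T'\subset T$ around $q$, and a neighbourhood $\Pi'$ of $0$ in $\Pi$, such that for each $v'\in\mathcal N$ the set
\[
\{(f,z)\in\Pi'\times T':\ \Psi(v'_f,z)\in\mathcal Y\}
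\]
has real codimension greater than $2m$, in the sense of Hausdorff dimension. For type 2 we have used that the condition does not involve $g$. Since $\dim_{\mathbb R}T'=2m$, the projection of this set to $\Pi$ has measure zero. Therefore the closed set
\[
\mathcal B=\{v'\in\mathcal N:\ \Psi(v',z)\in\mathcal Y\ \text{for some}\ z\in T'\}
\]
has empty interior.

Finally, let $(v',\gamma')$ be close to $(v,\gamma)$. Slide the base point of $\gamma'$ along its leaf to a point $z\in T'$. The holonomy of each loop of $\gamma'$ becomes the germ at $z$ of the corresponding map $\Delta_{\gamma_i}(v',\cdot)$ or $\Delta(v',\cdot)$. Hence $\Psi(v',z)\in\mathcal Y$.
\end{proof}

\subsection{The countability argument.}

\begin{proof}[Proof of Theorem \ref{general}]
For each type, the pairs $(v,\gamma)$, where $v\in\mathcal G$ and $\gamma$ is a degenerate object of $v$, form a separable metrizable space. Countably many of the neighbourhoods from Lemma \ref{removal} cover it. So a generic $v$ belongs to $\mathcal G$ and has no degenerate objects. Fix such a $v$.

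Any loop on a leaf can be moved off $Z$. As there are no objects of type 1, the fundamental group of each leaf in $\C\times M$ is trivial or infinite cyclic. The leaf is then a disc or a cylinder.

Let $L$ be a cylinder. If it contains no separatrix, its generator is hyperbolic, because there are no objects of type 2. If it contains one, a small loop on the separatrix is hyperbolic by Lemma \ref{loop}. This loop is simple and not contractible, so it is a generator. In either case all complex cycles on $L$ are hyperbolic, being powers of the generator.

A hyperbolic fixed point is isolated. So all leafwise loops close enough to a hyperbolic loop lie on the same leaf. The space of hyperbolic loops is separable and metrizable, hence they lie on at most countably many leaves. This is the Landis-Petrovskii argument \cite{LP}.

Suppose that a leaf contains two distinct separatrices. It is a cylinder, and they are its two ends. Filling in both punctures gives a compact Riemann surface, on which $x$ is constant. This contradicts (S).
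\end{proof}

\subsection{Proofs of the main theorems.}\label{proofs}

We have to verify (S) and (B). A polynomial field on $\C^m$ of degree at most $d+1$ is a section of $T\PP^m\otimes\mathcal O(d)$ tangent to the hyperplane at infinity. When $m=1$ and the singular points are isolated, a vertical leaf exists only if $P(a,\cdot)\equiv0$ for some $a$. In that case we write $w=1/y$.

\begin{proof}[Proof of Theorem \ref{main1}]
Take $M=\C$, $s=1$, $W=\p_y$ and
\[
\E=\{P\p_x+(Q+f)\p_y:\ f\in\HH\}.
\]

\emph{Condition} (S). The coefficient of $y^d$ in $P$ is a nonzero constant. So there are no vertical leaves and no singular points on $\{w=0\}$, and $x$ is proper on the curve $C=\{P=0\}$. The set $C_0=C\cap\{P_y\delta=0\}$ is finite, and $x$ is a local coordinate on $C\setminus C_0$.

The singular points are the zeros of $Q+f$ on $C$. After adding a small constant to $f$, they are simple and lie outside $C_0$. At such a point $(x_0,y_0)$ the linear part has trace $\delta\ne0$ and determinant
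\[
P_xQ_y-P_y(Q_x+f')=-P_y\,\frac{d}{dx}\big((Q+f)|_C\big)\ne0 .
\]
Adding $\varepsilon(x-x_0)$ to $f$ keeps the point and the trace, and changes the determinant by $-\varepsilon P_y$. So we can make $\operatorname{tr}^2/\det$ non-real, and then the ratio of the eigenvalues is non-real. Only finitely many singular points lie over a closed disc, and hyperbolicity is an open condition. Hence their hyperbolicity is an open and dense condition on $f$, and (S) is generic.

\smallskip
\emph{Condition} (B). Here $U=P^{-1}\p_y$ and $\xi=(Q+f)P^{-1}\p_y$. Direct computation gives
\[
DU=\beta U,\qquad \beta=-\delta/P .
\]
Fix $x=a$. By our assumptions, $\beta$ has a simple zero at $y=\infty$. The algebra $\g_a$ contains the fields $(\ad U)^k(\beta U)=(U^k\beta)U$, and $U^k\beta$ vanishes at infinity to order exactly $1+k(d+1)$. So $\g_a$ is infinite-dimensional.

Let $K\subset\C(y)$ be the field generated by the ratios $B/U$, $B\in\g_a$. It contains $\beta$ and is preserved by the derivation $U$. By L\"uroth's theorem $K=\C(h)$. Then $Uh=\rho(h)$ for a rational function $\rho$, that is, $P\,dy=dh/\rho(h)$. So $P\,dy$ is the pull-back of a rational form under $h$. Its only pole is $\infty$, and the polar set of a pull-back is a union of fibres. Hence $h$ is totally ramified at $\infty$. But $\beta\in\C(h)$ has a simple zero there, so $\deg h=1$ and $K=\C(y)$. Now (B) follows from Lemma \ref{line}, and property (A) from Theorem \ref{general}.

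\smallskip
\emph{The number of cylinders.} The polynomials form a meagre subset of $\HH$. If $f$ is transcendental, then $Q+f$ has an essential singularity at a puncture of the normalization of $C$. By Picard's theorem, $Q+f+c$ has infinitely many zeros on $C$ for all constants $c$ but one. So, for each $N$, having at least $N$ isolated singular points is a dense condition on $f$. It is open by Rouch\'e's theorem. A generic field thus has infinitely many singular points. Their separatrices lie on distinct leaves by property (A), and these leaves are cylinders.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\E$ be the space of all fields under consideration, with $M=\C^m$ or $M=\PP^m$. Let $W_1,\dots,W_s$ be a basis of the space of allowed fields $Q$ that do not depend on $x$.

\smallskip
\emph{Condition} (S). Call a singular point \emph{good} if it is complex hyperbolic and its linear part has no vertical eigenvector. By Lemma \ref{vertical}, (S) holds if all singular points are good. The condition that all singular points over a closed disc be good is open. We show that it is dense.

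At a point of $\C\times M$, perturbations of $(P,Q)$ of degree at most one in $x$ realize every $1$-jet of a vector field. If $M=\C^m$, then at a point of $H=X\setminus(\C\times M)$ they realize every $1$-jet of a field tangent to $H$. Indeed, in the coordinates $w=1/y_1$, $u_i=y_i/y_1$, the field $w^dv$ has components
\[
w^dP,\qquad -w\cdot w^{d+1}Q_1,\qquad w^{d+1}Q_i-u_i\,w^{d+1}Q_1,
\]
and $w^dP$, $w^{d+1}Q_i$ are arbitrary polynomials in $(w,u)$ of degrees $d$ and $d+1$. Good linear parts are dense among all matrices, and also among those that preserve the tangent space of $H$.

By Sard's theorem, a small perturbation makes the zeros of $v|_H$ nondegenerate. Finitely many of them lie over the disc. We make them good one at a time, by small perturbations that vanish at the point in question. The remaining singular points over the disc then stay away from $H$, and we treat them in the same way. If $M=\PP^m$, only the last step is needed.

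\smallskip
\emph{Condition} (B). By (S), $P(a,\cdot)\not\equiv0$. Any finite subset of $M$ lies in an affine chart in which all polynomial fields of degree at most $d+1$ are allowed. Work in such a chart, with $x=a$. Fix $i$, put $\p=\p/\p y_i$, and define
\[
G=\{g:\ g\p\in\g_a\},\qquad G'=\{g:\ g\in G,\ y_ig\in G\}.
\]
The identity
\[
[g\p,\,y_ih\p]-[y_ig\p,\,h\p]=2gh\,\p,
\]
of a kind familiar from Anders\'en-Lempert theory (see \cite{KK}), shows that $G'\cdot G'\subset G$. Let $g$ be one of the functions $1/P,\ y_1/P,\dots,y_m/P$. Since $d+1\ge3$, both $g$ and $y_ig$ belong to $G'$. Therefore $gG'\subset G'$. It follows that $G$ contains $P^{-1}\C[1/P,y_1/P,\dots,y_m/P]$. The map $y\mapsto(1/P,y/P)$ is an embedding of $\{P\ne0\}$, so these functions realize arbitrary finite jets at finitely many points. This holds for each $i$, and (B) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
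In both cases $m=d=s=1$, and there are no vertical leaves.

The Li\'enard field is $v=y\p_x-(x+f(x)y)\p_y$. Take $M=\C$ and $W=-y\p_y$. At infinity, $wv=\p_x+(xw^3+fw^2)\p_w$ does not vanish. The only singular point is the origin, which is complex hyperbolic if $f(0)^2\notin\mathbb R$. We have $U=-\p_y$ and $DU=xy^{-2}\p_y$, and $D^2U=y^{-2}\p_y$ at $x=0$. So every $\g_a$ contains $y^{-2}\p_y$, and hence $y^{-k}\p_y$ for all $k\ge2$.

The Abel field is $v=\p_x+(y^3+f(x))\p_y$. Take $M=\PP^1$ and $W=\p_y$. At infinity, $wv=w\p_x-(1+fw^3)\p_w$, so there are no singular points. We have $M_a=\C$, $U=\p_y$ and $D^2U=(3y^4-6fy)\p_y$. So every $\g_a$ contains $y^k\p_y$ for $0\le k\le4$.

In both cases Lemma \ref{line} gives (B).
\end{proof}

\section{Appendix}

\subsection{Singular points and cycles.}\label{app:fol}

We follow the terminology of \cite{IY}. A singular point is \emph{complex hyperbolic} if its eigenvalues are nonzero and the ratio of any two of them is not real. A \emph{separatrix} is an irreducible germ of an invariant analytic curve at a singular point, with that point removed. In the plane, a complex hyperbolic point has two separatrices. A \emph{complex cycle} is a nontrivial free homotopy class of loops on a leaf. It is \emph{identical} if its holonomy is the identity, and \emph{hyperbolic} if the linear part of its holonomy has no eigenvalue of modulus one.

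\begin{lemma}\label{loop}
A small loop on a separatrix of a complex hyperbolic singular point has hyperbolic holonomy.
\end{lemma}

\begin{proof}
Let $A$ be the linear part of the field, with eigenvalues $\lambda_j$. Parametrize the separatrix as $z(\tau)=\tau^ke+\cdots$ with $e\ne0$. Comparing leading terms, we find that $Ae=\lambda_ie$ for some $i$, and that the field on the separatrix is $(\lambda_i\tau/k+\cdots)\p_\tau$. As the loop shrinks, the monodromy of the variational equation tends to $\exp(2\pi\sqrt{-1}\,kA/\lambda_i)$. The multipliers do not depend on the size of the loop. So they equal $\exp(2\pi\sqrt{-1}\,k\lambda_j/\lambda_i)$, $j\ne i$, and are off the unit circle.
\end{proof}

\subsection{Lie algebras of vector fields on the line.}

\begin{lemma}\label{line}
Let $\g$ be a Lie algebra of rational vector fields that are holomorphic on a nonempty open set $O\subset\C$, and let $U\in\g$ have no zeros in $O$. Suppose that $\dim\g\ge4$ and that the ratios $B/U$, $B\in\g$, generate the field $\C(y)$. Then $\g$ is jet-transitive on $O$.
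\end{lemma}

\begin{proof}
Consider the algebra $\mathcal R=\{h\in\C(y):\ h\g\subset\g\}$. If $h\in\mathcal R$ and $B\in\g$, then $Bh\in\mathcal R$, because $(Bh)C=[B,hC]-h[B,C]$.

For $B_i=b_i\p_y$ and any field $C$,
\begin{equation}\label{wronskian}
\sum_{\rm cyclic}\big[B_1,[[B_2,B_3],C]\big]=-2\operatorname{Wr}(b_1,b_2,b_3)\,C,
\end{equation}
where $\operatorname{Wr}$ is the Wronskian. This formula is known in the theory of identities of Lie algebras (see \cite{Ra}). To check it, put $C=c\,\p_y$ and $t_1=b_2b_3'-b_2'b_3$. The first summand has coefficient
\[
b_1t_1c''-b_1't_1c'+(b_1't_1'-b_1t_1'')c .
\]
The cyclic sums of $b_1t_1$, $b_1't_1$, $b_1't_1'$, $b_1t_1''$ are $0$, $0$, $-\operatorname{Wr}$, $\operatorname{Wr}$ respectively.

Since $\dim\g\ge4$, there are three linearly independent fields in $\g$ that vanish at a given point of $O$. Their Wronskian vanishes at that point, but not identically. By (\ref{wronskian}) it is a nonconstant element $h$ of $\mathcal R$. Now $B/U=Bh/Uh$, so the fraction field of $\mathcal R$ is $\C(y)$. Finitely many elements of $\mathcal R$ therefore define an injective immersion outside a finite set $F$. Consequently the fields in $\mathcal RU\subset\g$ realize arbitrary finite jets at any finite subset of $O\setminus F$.

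Suppose that a probe $\mu$ on $O$ annihilates $\g$. Its transport by the flow of $U$ also annihilates $\g$, because the Taylor coefficients of the pairing in time are multiples of $\la\mu,(\ad U)^kB\ra=0$. For small nonzero times, the transported probe is supported in $O\setminus F$. This is a contradiction.
\end{proof}

\subsection{Vertical leaves.}

We use Bott's vanishing theorem \cite{BB} in the following form. If a holomorphic vector bundle on a compact complex manifold of dimension $k$ has a holomorphic partial connection along a nonsingular foliation by curves, then its Chern polynomials of degree $k$ vanish. Its use below follows Coutinho and Pereira \cite{CP}.

\begin{lemma}\label{vertical}
If $v$ has a vertical leaf, then at some singular point its linear part has a vertical eigenvector.
\end{lemma}

\begin{proof}
Let $Y\subset X_a=\PP^m$ be the Zariski closure of the leaf. It is invariant and has positive dimension.

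Suppose that $v$ has no zeros on $Y$. The singular locus of an invariant variety is invariant. So $Y$ contains a smooth connected invariant subvariety $Y'$, of some dimension $k\ge1$, on which $Q(a,\cdot)$ defines a nonsingular foliation. We have $Y'\ne\PP^m$, since the top Chern class of $T\PP^m\otimes\mathcal O(d)$ is nonzero. The Lie bracket gives a partial connection on the normal bundle $N$ of $Y'$ in $\PP^m$. Hence $c_1(N)^k=0$. But $N$ is ample, being a quotient of $T\PP^m|_{Y'}$, so $c_1(N)^k>0$.

Thus $Y$ contains a singular point. The Zariski tangent space of $Y$ at this point is nonzero, vertical, and invariant under the linear part of $v$. It contains the required eigenvector.
\end{proof}

\end{document}
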